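\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{A Short Proof of Guaranteed Error Correction for Majority Logic Decoders with Data-Dependent Gate Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iterative majority logic decoding of expander codes is considered when the XOR gates of the decoder may fail whenever their outputs switch. Brkic, Ivani\v{s} and Vasi\'c showed that a fixed fraction of worst-case channel errors is still corrected if the expansion exceeds $7/8$. A short, self-contained proof of their theorem is given. It follows the set of variables that are corrupt at the present or at any later time. One count shows that this set is small at the start, and a second shows that it shrinks by a constant factor every two iterations. The same two counts enlarge the correction radius by a factor of $8/3$, up to rounding, and for simple majority voting they lower the required expansion to any value above $3/4$.
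\end{abstract}

\begin{IEEEkeywords}
Bit flipping, expander codes, faulty hardware, guaranteed error correction, majority logic decoding, timing errors.
\end{IEEEkeywords}

\section{Introduction}

A circuit run at a low supply voltage saves energy, but its gates may not settle within a clock period. When the circuit is a decoder, its own errors are added to those of the channel, and one must ask which correction guarantees survive.

The study of computation with unreliable gates goes back to von Neumann \cite{vonNeumann}. Taylor \cite{Taylor} and Kuznetsov \cite{Kuznetsov} used low-density parity-check (LDPC) codes to build reliable memories from such gates, and Varshney \cite{Varshney} extended density evolution to faulty decoders. In these analyses gates fail independently of the data. Timing errors are different, since they are caused by switching \cite{Amaricai}. For errors of this kind, Dupraz \emph{et al.} \cite{Dupraz} showed that the error probability of the Gallager-B decoder approaches that of the fault-free decoder as the number of iterations grows.

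Worst-case guarantees rest on expansion. Sipser and Spielman \cite{Sipser} proved that reliable parallel bit flipping corrects a linear number of errors when the expansion of the Tanner graph exceeds $3/4$. Chilappagari and Vasi\'c \cite{Chilappagari} applied their result to memories in which a bounded fraction of the components fail in each cycle. Brkic, Ivani\v{s} and Vasi\'c \cite{BIV,BIVconf} treated the gate-output switching (GOS) model, in which every XOR gate that switches is liable to fail. Their main theorem on the iterative decoder, \cite[Theorem~2]{BIV}, guarantees correction of a linear number of errors when the expansion exceeds $7/8$.

The only proof of this theorem known to us is theirs, and we refer throughout to its arXiv version. It tracks persistent, newly corrupted and recently corrected variables, and derives a second-order recurrence for the number of errors. The recurrence is solved with a generating function, and the first iteration is handled by the theorem of Sipser and Spielman. A further induction, based on the explicit solution, verifies that all the sets involved are small enough to expand.

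In this paper we prove the theorem, in a stronger form, by two direct counts. We do not follow the set $V_i$ of variables that are corrupt at time $i$, but the union $U_i=V_i\cup V_{i+1}\cup\cdots$. These unions are nested, so a single bound on $U_1$ makes expansion available at all times. Moreover, $U_i$ contains both the current and the previous errors in every iteration after the $i$-th, so timing errors need no separate accounting. No result from the literature is used in the proof.

The counts themselves are familiar. Both go back to \cite{Sipser}. Growing a small superset of the errors and then peeling it is the plan of Viderman's Find Erasures and Decode algorithm \cite{Viderman}, which is the closest precedent for our argument; see also Ostrev \cite{Ostrev} for a recent quantum version. The set of all positions touched during a run of a decoder was used by Fawzi \emph{et al.} \cite{Fawzi}, and nested sets are the standard way to handle delays in asynchronous iterations \cite{Bertsekas}. Our contribution is to apply the two counts to the sets $U_i$ of the faulty decoder.

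Section~\ref{sec:prelim} describes the code and the decoder, and Section~\ref{sec:model} the gate failures. The theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:num} compares the bounds numerically, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}
\label{sec:prelim}

Let $G$ be the Tanner graph of a binary LDPC code of length $n$, in which every variable has degree $\gamma$ and every check has degree $\rho\geq2$. We write $\N(u)$ for the set of neighbors of a node $u$, and $\N(S)$ for the set of checks adjacent to a set $S$ of variables.

\begin{definition}[\cite{Sipser}]
We call $G$ a $(\gamma,\rho,\alpha,\delta\gamma)$ expander if $|\N(S)|\geq\delta\gamma|S|$ for all sets $S$ of variables with $|S|\leq\alpha n$.
\end{definition}

\begin{definition}
Let $v$ be a variable and $S$ a set of variables, which may or may not contain $v$. A check $c\in\N(v)$ is \emph{private} to $v$ relative to $S$ if it has no neighbor in $S\setminus\{v\}$. The number of such checks is denoted by $\pi(v,S)$.
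\end{definition}

A codeword $\mathbf{x}$ is sent and a word $\mathbf{r}$ is received. At the start of iteration $i\geq1$ the decoder holds a word $\mathbf{y}^{(i)}$, with $\mathbf{y}^{(1)}=\mathbf{r}$. An iteration has two stages.
\begin{itemize}
\item Each edge $(c,v)$ has its own XOR gate, which is said to \emph{serve} $v$. The ideal output of this gate is
\begin{equation}
z^{(i)}_{c,v}=\bigoplus_{u\in\N(c)\setminus\{v\}}y^{(i)}_u .
\end{equation}
The gate sends $v$ an \emph{estimate}, which equals $z^{(i)}_{c,v}$ unless the gate fails.
\item Each variable $v$ takes a vote with a fixed threshold $\tau\geq\gamma/2$. If more than $\tau$ of its $\gamma$ estimates equal $s\in\{0,1\}$, then $y^{(i+1)}_v=s$. If neither value has more than $\tau$ votes, then $y^{(i+1)}_v$ is set to a default, which may be $r_v$ or $y^{(i)}_v$.
\end{itemize}
The rule in \cite[Eq.~(1)]{BIV} has $\tau=\lceil\gamma/2\rceil$ and default $r_v$. Parallel bit flipping has $\tau=\gamma/2$ and default $y^{(i)}_v$. Our proof covers both.

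An estimate sent to $v$ is \emph{correct} if it equals $x_v$. Let $V_i=\{v:y_v^{(i)}\neq x_v\}$ be the set of variables that are \emph{corrupt} at time $i$, and put $V_0=\emptyset$. Thus $V_1$ is the channel error pattern. The voting rule has two immediate consequences.
\begin{itemize}
\item[(a)] If $v\in V_{i+1}$, then $v$ received at most $\tau$ correct estimates in iteration $i$.
\item[(b)] If $v\in V_{i+1}\setminus(V_1\cup V_i)$, then $v$ received fewer than $\gamma/2$ correct estimates in iteration $i$. Indeed, its default was correct, so more than $\tau$ of its estimates were wrong.
\end{itemize}

\section{Data-Dependent Gate Error Model}
\label{sec:model}

We use the GOS model with the assumptions of \cite[Section~VI]{BIV}. The votes are computed reliably. In the first iteration an arbitrary set $C_{XOR}$ of XOR gates fails. In an iteration $i\geq2$, the gate on an edge $(c,v)$ can fail only if its ideal output switches, that is, only if $z^{(i)}_{c,v}\neq z^{(i-1)}_{c,v}$. The failure probability plays no role, since our statements hold for every pattern of failures that obeys this restriction.

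The model enters the proof only through the following observation.

\begin{lemma}
\label{lem:private}
Let $i\geq1$, let $V_{i-1}\cup V_i\subseteq S$, and let $v$ be a variable. If $i=1$, assume that no gate of $C_{XOR}$ serves $v$. Then $v$ receives at least $\pi(v,S)$ correct estimates in iteration $i$.
\end{lemma}

\begin{IEEEproof}
Let $c$ be private to $v$ relative to $S$. No input of the gate on $(c,v)$ is corrupt at time $i$, and $\mathbf{x}$ satisfies $c$, so $z^{(i)}_{c,v}=x_v$. If $i\geq2$, then likewise $z^{(i-1)}_{c,v}=x_v$, so the gate does not fail. If $i=1$, it does not fail by assumption.
\end{IEEEproof}

\section{Guaranteed Error Correction under the GOS Error Model}
\label{sec:main}

We first state the result for general expansion, and then read off the theorem of \cite{BIV}.

\begin{theorem}
\label{thm:main}
Let $m$ be a positive integer. Suppose that $|\N(S)|\geq\delta\gamma|S|$ for every set $S$ of at most $m$ variables, where $\delta\leq1$ and $(2\delta-1)\gamma>\tau$. Then the faulty decoder corrects every error pattern $V_1$ with
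\begin{equation}
\label{eq:radius}
|V_1|+|C_{XOR}|<(2\delta-1)m .
\end{equation}
More precisely, let $\lambda=2(1-\delta)\gamma/(\gamma-\tau)$, so that $\lambda<1$. If $k\geq0$ is an integer with $\lambda^km\leq1$, then the decoder holds $\mathbf{x}$ after $2k$ iterations and at all later times.
\end{theorem}

\begin{IEEEproof}
Fix an infinite run of the decoder, and let $U_i=\bigcup_{j\geq i}V_j$.

\emph{Step 1: $|U_1|<m$.} Let $A$ consist of $V_1$ and the variables served by the gates of $C_{XOR}$. Each gate serves one variable, so $|A|<(2\delta-1)m\leq m$. List the members of $A$ first. Then list the remaining members of $U_1$ in the order in which they first become corrupt, breaking ties arbitrarily.

Consider a listed variable $v\notin A$, and let $i+1\geq2$ be the first time at which it is corrupt. The set $S$ of its predecessors in the list contains $V_1\cup\dots\cup V_i$. By (b) and Lemma~\ref{lem:private}, $\pi(v,S)<\gamma/2$. In other words, $v$ has fewer than $\gamma/2$ checks outside $\N(S)$. If the list had at least $m$ entries, the set $T$ of the first $m$ would therefore satisfy
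\begin{equation}
\delta\gamma m\leq|\N(T)|\leq\gamma|A|+\frac{\gamma}{2}\,(m-|A|).
\end{equation}
This gives $|A|\geq(2\delta-1)m$, a contradiction.

\emph{Step 2: $|U_{i+2}|\leq\lambda|U_i|$ for all $i\geq1$.} Let $v\in U_{i+2}$, say $v\in V_{j+1}$ with $j\geq i+1$. Then $j\geq2$ and $V_{j-1}\cup V_j\subseteq U_i$, so (a) and Lemma~\ref{lem:private} give $\pi(v,U_i)\leq\tau$.

Of the $\gamma|U_i|$ edges leaving $U_i$, a check in $\N(U_i)$ receives one if it is private to a member of $U_i$, and at least two otherwise. By Step~1 the set $U_i\subseteq U_1$ is small enough to expand, and so
\begin{equation}
2\delta\gamma|U_i|\leq2|\N(U_i)|\leq\gamma|U_i|+\sum_{v\in U_i}\pi(v,U_i)\leq2\gamma|U_i|-(\gamma-\tau)|U_{i+2}| .
\end{equation}
The last inequality bounds $\pi(v,U_i)$ by $\tau$ on $U_{i+2}\subseteq U_i$ and by $\gamma$ elsewhere. Rearranging proves the claim.

The two steps give $|U_{2k+1}|\leq\lambda^k|U_1|<1$ whenever $\lambda^km\leq1$.
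\end{IEEEproof}

\begin{corollary}[{\cite[Theorem~2]{BIV}}]
\label{cor:BIV}
Let $G$ be a $(\gamma,\rho,\alpha,(7/8+\epsilon)\gamma)$ expander with $0<\epsilon\leq1/8$, and let $\tau$ be $\lceil\gamma/2\rceil$ or $\gamma/2$. Then the faulty decoder corrects every error pattern $V_1$ with
\begin{equation}
\label{eq:BIV}
|V_1|<\frac{3(3+8\epsilon)}{32}\,\alpha n-\sqrt2\,|C_{XOR}| .
\end{equation}
\end{corollary}

\begin{IEEEproof}
Put $\delta=7/8+\epsilon$ and $m=\lfloor\alpha n\rfloor$. Since $2\delta-1=(3+8\epsilon)/4$, condition \eqref{eq:BIV} implies
\begin{equation}
\label{eq:compare}
|V_1|+|C_{XOR}|<(2\delta-1)\cdot\tfrac38\,\alpha n .
\end{equation}
If $\alpha n<2$, this forces $V_1$ and $C_{XOR}$ to be empty. Then no gate ever fails and no variable is ever corrupt.

If $\alpha n\geq2$, then $m\geq\alpha n/2$, so \eqref{eq:compare} implies \eqref{eq:radius}. Two variables that share a check have more than $7\gamma/4$ and at most $2\gamma-1$ neighbors, so $\gamma\geq5$. Hence $\tau\leq(\gamma+1)/2<3\gamma/4<(2\delta-1)\gamma$, and Theorem~\ref{thm:main} applies.
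\end{IEEEproof}

In the second case $\gamma-\tau\geq2\gamma/5$, so $\lambda<5/8$. Decoding therefore takes $O(\log n)$ iterations, as it does in the analysis of \cite{BIV}.

It is instructive to compare Theorem~\ref{thm:main} with the reliable case. Take $\tau=\gamma/2$, $\delta=3/4+\epsilon$ and $C_{XOR}=\emptyset$. The faulty decoder then corrects fewer than $(1+4\epsilon)\lfloor\alpha n\rfloor/2$ errors, with $\lambda=1-4\epsilon$. Up to rounding, this is the radius that \cite[Theorem~11]{Sipser} gives for the reliable decoder, where the factor $1-4\epsilon$ is gained in one iteration instead of two. The constant $7/8$ arises in \cite{BIV} because the current and the previous errors are counted separately. Working with the single set $U_i$, which contains both, avoids this loss of a factor of two.

The proof also applies to gates with longer memory. Let $M\geq2$, and assume only that a gate does not fail when its input vector has been the same in the last $M$ iterations, the current one included. Let $C_{XOR}$ be the set of gates that fail at some point in the first $M-1$ iterations. Lemma~\ref{lem:private} then holds when $S$ contains every $V_j$ with $i-M<j\leq i$ and $j\geq1$, the assumption on $v$ being made for all $i<M$. Step~1 is unchanged, since there $S$ contains all earlier errors, and Step~2 gives $|U_{i+M}|\leq\lambda|U_i|$. So the radius \eqref{eq:radius} does not depend on $M$.

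\section{Numerical Results}
\label{sec:num}

Table~\ref{tab:bounds} evaluates the two radii in units of $\alpha n$, for $\tau=\gamma/2$, $C_{XOR}=\emptyset$ and integer $\alpha n$. A dash marks an expansion to which \eqref{eq:BIV} does not apply.

\begin{table}[h]
\centering
\caption{Guaranteed correction radius divided by $\alpha n$}
\label{tab:bounds}
\begin{tabular}{lcccc}
\hline
Expansion $\delta$ & $0.80$ & $0.85$ & $0.90$ & $0.95$\\
\hline
Radius in \eqref{eq:BIV} & -- & -- & $0.30$ & $0.3375$\\
Radius in \eqref{eq:radius} & $0.60$ & $0.70$ & $0.80$ & $0.90$\\
Contraction factor $\lambda$ & $0.80$ & $0.60$ & $0.40$ & $0.20$\\
\hline
\end{tabular}
\end{table}

For an example with failures in the first iteration, let $\delta=0.9$, $\alpha n=1000$ and $|C_{XOR}|=100$. Condition \eqref{eq:BIV} admits $158$ channel errors. Theorem~\ref{thm:main} admits $699$ and guarantees their correction within $16$ iterations.

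\section{Conclusion}
\label{sec:concl}

Guaranteed error correction under the GOS model follows from two counts on the nested sets of present and future errors. The argument recovers the theorem of Brkic, Ivani\v{s} and Vasi\'c in full. For simple majority voting with a reliable first iteration, it also shows that the Sipser--Spielman guarantee survives switching failures, at the price of doubling the bound on the number of iterations. It would be interesting to know whether the same sets simplify the worst-case analysis of message-passing decoders with timing errors.

\end{document}
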